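\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{A short proof of hyperfiniteness for the Roller boundary of virtually special actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oyakawa's theorem that a virtually special action of a countable group on a CAT(0) cube complex, with finitely many orbits of hyperplanes, induces a hyperfinite equivalence relation on the Roller boundary. For each orbit of halfspaces, we record the distances from a base vertex to those members of the orbit that separate it from a given boundary point. These finitely many sets of integers determine the point, and moving the base vertex translates each set up to a finite error. The proof does not use right angled Artin groups, and it allows hyperplanes to interosculate.
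\end{abstract}

\section{Introduction}

A countable Borel equivalence relation is hyperfinite if it is an increasing union of Borel equivalence relations with finite classes. In the presence of a measure, Connes--Feldman--Weiss \cite{CFW81} showed that amenability gives hyperfiniteness off a null set. Whether the null set can be avoided is a central problem of the subject (see \cite[Section 16.4]{Kec25}).

\begin{que}\label{que}
If a countable Borel equivalence relation is hyperfinite on a conull set for each Borel probability measure, must it be hyperfinite?
\end{que}

Boundary actions are often amenable, so they are natural test cases for Question \ref{que}. For free groups, hyperfiniteness of the boundary action comes from the theorem of Dougherty--Jackson--Kechris on tail equivalence \cite{DJK94}. Huang--Sabok--Shinko \cite{HSS20} treated cubulated hyperbolic groups and Marquis--Sabok \cite{MS20} treated all hyperbolic groups. Naryshkin--Vaccaro \cite{NV25} later found a shorter proof of the latter result. Beyond the hyperbolic setting, Oyakawa proved the following theorem about the special cube complexes of Haglund--Wise \cite{HW08}.

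\begin{thm}[{\cite[Theorems 1.2 and 4.1]{Oya25}}]\label{thm:main}
Let a countable group $G$ act cubically on a CAT(0) cube complex $X$. Assume that some finite index subgroup $H\le G$ acts freely on $X$, and that $X/H$ is special and has finitely many hyperplanes. Then the orbit equivalence relation of $G$ on the Roller boundary $\partial_\R X$ is hyperfinite. In particular, this holds for every virtually cocompact special action.
\end{thm}

More recently, Oyakawa \cite{Oya26} obtained hyperfiniteness for acylindrical actions on products of uniformly locally finite trees, using a theorem of Shinko--Weilacher--Yu on commutative monoids \cite{SWY26}. To our knowledge, the original proof of Theorem \ref{thm:main} is the only one in the literature. It embeds $X$ in the universal cover of a Salvetti complex and assigns to each boundary point finitely many sequences of hyperplanes. Its main step is to show that a right angled Artin group acts smoothly on the space of such sequences. This is done by iterating projections between convex sets, which are analyzed with disk diagrams. The conclusion then comes from hypersmoothness of tail equivalence over an uncountable alphabet.

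The aim of this note is to give a direct proof of Theorem \ref{thm:main}. We replace each hyperplane by one integer, its distance from the base vertex. For a vertex $x$, a boundary point $\xi$, and an $H$-orbit $a$ of halfspaces, put
\[
D_a(x,\xi)=\{d(x,h)\mid h\in a \text{ contains $\xi$ but not $x$}\}\subset\NN .
\]
For a free group acting on its Cayley tree, this is the set of positions at which a given letter occurs in the reduced word from $x$ to $\xi$. In general, we prove two facts in one paragraph each: the tail class of $D_a(x,\xi)$ does not depend on $x$, and for fixed $x$ the sets $D_a(x,\xi)$ together determine $\xi$. Thus the orbit relation of $H$ injects into a finite power of tail equivalence on $2^\NN$. Distances are already invariant under the group, so no smoothness statement is needed. Apart from basic properties of halfspaces, we quote only hyperfiniteness of tail equivalence on $2^\NN$ and stability of hyperfiniteness under finite index extensions. Both are also used in \cite{Oya25}.

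Three ideas are taken from \cite{Oya25}: passing to $H$, sorting the hyperplanes that separate $x$ from $\xi$ into finitely many chains by color, and aiming for a product of tail equivalence relations. The new ingredient is the coding by distances. It is close in spirit to the embedding of trace monoids in products of free monoids \cite{CP85}, and to the vector clocks of distributed computing \cite{Fid88,Mat89}, which label an event by counting the events that precede it. No result from these works is used.

Section \ref{sec:prelim} fixes notation and states the facts that we quote. Section \ref{sec:adm} proves hyperfiniteness under two conditions on halfspaces. Section \ref{sec:proof} checks these conditions for special actions and deduces Theorem \ref{thm:main}, in a form that needs only two of the four axioms of specialness.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\ldots\}$ and identify $2^\NN$ with the set of subsets of $\NN$. The symbol $\subset$ allows equality, and $\triangle$ denotes symmetric difference.

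\subsection{Descriptive set theory}

A general reference is \cite{Kec25}.

\begin{defn}
A Borel equivalence relation on a standard Borel space is \emph{finite} (resp.\ \emph{countable}) if all its classes are. It is \emph{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations. For a Borel action of a countable group $G$ on a standard Borel space $Z$, we write $E_G^Z$ for the countable Borel equivalence relation whose classes are the orbits.
\end{defn}

\begin{defn}
Two sets $S,T\in 2^\NN$ are \emph{tail equivalent}, written $S\,E_t\,T$, if $S\triangle(T+c)$ is finite for some $c\in\ZZ$. Equivalently, their indicator sequences agree after a finite initial segment is deleted from each.
\end{defn}

\begin{thm}[{\cite[Corollary 8.2]{DJK94}}]\label{thm:DJK}
The relation $E_t$ on $2^\NN$ is hyperfinite.
\end{thm}

\begin{prop}[{\cite[Proposition 1.3(vii)]{JKL02}}]\label{prop:JKL}
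If $E\subset F$ are countable Borel equivalence relations on the same space, each $F$-class is a finite union of $E$-classes, and $E$ is hyperfinite, then so is $F$.
\end{prop}

\subsection{Nonpositively curved cube complexes}

See \cite{Wis12} for background. Every edge of a cube complex, including a loop, has two orientations.

\begin{defn}\label{def:special}
Let $Y$ be a nonpositively curved cube complex. \emph{Parallelism} is the equivalence relation on oriented edges generated by the pairs of opposite sides of a square that point in the same direction. Forgetting orientations gives an equivalence relation on edges. Its classes correspond to the (immersed) \emph{hyperplanes} of $Y$, and an edge is \emph{dual} to the hyperplane of its class. The complex $Y$ is \emph{special} if the following hold.
\begin{itemize}
\item[(S1)] No two consecutive sides of a square are dual to the same hyperplane.
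\item[(S2)] No two distinct parallel oriented edges have the same initial vertex.
\item[(S3)] No oriented edge is parallel to its reverse.
\item[(S4)] No two hyperplanes interosculate, that is, both cross and osculate.
\end{itemize}
An action on a CAT(0) cube complex is \emph{virtually cocompact special} if some finite index subgroup acts freely with compact special quotient.
\end{defn}

\begin{rem}
Conditions (S1)--(S3) exclude self-crossing, direct self-osculation, and one-sided hyperplanes. We use only (S1) and (S2). In \cite{Oya25}, self-osculation is forbidden for unoriented edges, and (S2) holds under that convention too. Indeed, two oriented edges violating (S2) either lie on different edges, which gives a self-crossing or a self-osculation, or are the two orientations of a loop, which gives a one-sided hyperplane.
\end{rem}

From now on, $X$ is a CAT(0) cube complex and $d$ is the graph metric on its vertex set $X^{(0)}$. A set of vertices is \emph{convex} if it contains the vertices of every geodesic between two of its points. Each hyperplane divides $X^{(0)}$ into two nonempty sets, called \emph{halfspaces}. We write $\Hs$ for the set of halfspaces and $h^c$ for $X^{(0)}\setminus h$. An oriented edge $(u,v)$ \emph{enters} $h$ if $u\notin h$ and $v\in h$. Two halfspaces $h,k$ \emph{cross} if $h\cap k$, $h\cap k^c$, $h^c\cap k$, and $h^c\cap k^c$ are all nonempty. The following facts are standard.

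\begin{prop}[\cite{Sag95,Rol98,Che00}]\label{prop:basic}
Let $X$ be a CAT(0) cube complex.
\begin{itemize}
\item[(1)] Each oriented edge enters exactly one halfspace, and this induces a bijection from the parallelism classes of oriented edges to $\Hs$.
\item[(2)] Halfspaces are convex, and $d(x,y)$ is the number of halfspaces containing $y$ but not $x$.
\item[(3)] Any three vertices have a \emph{median}, which is a vertex lying on a geodesic between each two of them.
\item[(4)] If two halfspaces cross, then their hyperplanes are dual to consecutive sides of a square.
\end{itemize}
\end{prop}

The next formula is also well known. We include its proof.

\begin{lem}\label{lem:dist}
For nonempty convex sets $A,B\subset X^{(0)}$, the distance $d(A,B)$ is the number of halfspaces $h$ with $B\subset h\subset A^c$.
\end{lem}

\begin{proof}
Choose $u\in A$ and $v\in B$ with $d(u,v)=d(A,B)$, and let $h$ be a halfspace containing $v$ but not $u$. By Proposition \ref{prop:basic}(2), it suffices to show that $B\subset h$ and $A\subset h^c$. If $w\in B\cap h^c$, then the median of $u,v,w$ lies in $B\cap h^c$ by convexity. It is therefore a point of $B$ other than $v$ on a geodesic from $u$ to $v$, contrary to the choice of $v$. Hence $B\subset h$, and symmetrically $A\subset h^c$.
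\end{proof}

In particular, for $x\in X^{(0)}$ and $h\in\Hs$ we have
\begin{equation}\label{eq:count}
d(x,h)=\#\{k\in\Hs\mid h\subset k,\ x\notin k\}.
\end{equation}
Consequently, for $h,k\in\Hs$,
\begin{equation}\label{eq:mono}
h\subsetneq k \text{ and } x\notin k \quad\Longrightarrow\quad d(x,k)<d(x,h).
\end{equation}

\begin{defn}
The \emph{Roller compactification} $\R X$ is the closed subspace of $2^{\Hs}$ formed by the sets $\xi\subset\Hs$ that contain exactly one of $h,h^c$ for each $h\in\Hs$ and have no two disjoint members. We think of $\xi$ as a point lying in the halfspaces $h\in\xi$. A vertex $x$ is identified with $\{h\in\Hs\mid x\in h\}$, and the \emph{Roller boundary} is $\partial_\R X=\R X\setminus X^{(0)}$.
\end{defn}

\begin{rem}\label{rem:roller}
If $h\in\xi$ and $h\subset k\in\Hs$, then $k\in\xi$, because $k^c$ is disjoint from $h$. Automorphisms of $X$ act on $\R X$ by homeomorphisms. If $\Hs$ is countable, then $\R X$ is compact and metrizable, and $X^{(0)}$ is countable by Proposition \ref{prop:basic}(2). In that case $\partial_\R X$ is a Borel subset of $\R X$.
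\end{rem}

\section{Hyperfiniteness in the case of admissible actions}\label{sec:adm}

This section leads to Proposition \ref{prop:adm}. We first name the two properties of a special action on which the argument rests.

\begin{defn}\label{def:adm}
A cubical action of a group $H$ on $X$ is \emph{admissible} if any two halfspaces $h,k$ in the same $H$-orbit satisfy the following.
\begin{itemize}
\item[(A1)] $h$ and $k$ do not cross.
\item[(A2)] $d(h,k)\ne2$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:nested}
If two halfspaces $h,k$ in the same orbit both omit a vertex $x$, then they are nested or disjoint. Indeed, $x\in h^c\cap k^c$, so by (A1) one of the other three intersections is empty.
\end{rem}

For the rest of the section, fix an admissible action of $H$ on $X$, and let $\A$ be the set of $H$-orbits in $\Hs$.

\begin{defn}
For $a\in\A$, $x\in X^{(0)}$, and $\xi\in\R X$, define
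\[
D_a(x,\xi)=\{d(x,h)\mid h\in a\cap\xi,\ x\notin h\}\in 2^\NN .
\]
\end{defn}

Since $H$ preserves $d$ and each orbit $a$, we have
\begin{equation}\label{eq:inv}
D_a(gx,g\xi)=D_a(x,\xi)\qquad\text{for all } g\in H.
\end{equation}

Our first lemma describes the effect of moving the base vertex. It uses the same monotonicity argument that produces Busemann functions.

\begin{lem}\label{lem:tail}
For all $a\in\A$, $x,y\in X^{(0)}$, and $\xi\in\R X$, the sets $D_a(x,\xi)$ and $D_a(y,\xi)$ are tail equivalent.
\end{lem}

\begin{proof}
Let $C$ be the set of halfspaces in $a\cap\xi$ that omit both $x$ and $y$. Only finitely many halfspaces contain exactly one of $x,y$. So for $z\in\{x,y\}$, the set $D_a(z,\xi)$ differs from $\{d(z,h)\mid h\in C\}$ by a finite set. If $C$ is finite, we are done. Suppose that it is infinite. No two members of $\xi$ are disjoint, so $C$ is totally ordered by inclusion by Remark \ref{rem:nested}. Listing it by distance from $x$ and using \eqref{eq:mono}, we can write $C=\{h_1\supsetneq h_2\supsetneq\cdots\}$. By \eqref{eq:count},
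\begin{align*}
d(x,h_n)-d(y,h_n)={}&\#\{k\in\Hs\mid h_n\subset k,\ y\in k,\ x\notin k\}\\
&-\#\{k\in\Hs\mid h_n\subset k,\ x\in k,\ y\notin k\}.
\end{align*}
Both counts are nondecreasing in $n$ and at most $d(x,y)$. Hence their difference equals a constant $c$ for all large $n$, and $D_a(x,\xi)\triangle(D_a(y,\xi)+c)$ is finite.
\end{proof}

Our second lemma says that the distances determine the point.

\begin{lem}\label{lem:inj}
Let $x\in X^{(0)}$. If $\xi,\eta\in\R X$ are distinct, then $D_a(x,\xi)\ne D_a(x,\eta)$ for some $a\in\A$.
\end{lem}

\begin{proof}
The set $\xi\triangle\eta$ is nonempty and closed under $h\mapsto h^c$, so some of its members omit $x$. Among these, choose $h$ with $n=d(x,h)$ least. We may assume that $h\in\xi\setminus\eta$. Let $a$ be the orbit of $h$, so that $n\in D_a(x,\xi)$. Suppose that $n\in D_a(x,\eta)$ as well, and take $k\in a\cap\eta$ with $x\notin k$ and $d(x,k)=n$. Then $k\ne h$, so $h$ and $k$ are not nested by \eqref{eq:mono}, and they are disjoint by Remark \ref{rem:nested}. By Lemma \ref{lem:dist}, $d(h,k)$ is the number of halfspaces $\ell$ with $h\subset\ell\subset k^c$. Two of these are $h$ and $k^c$, which differ because $x\in k^c\setminus h$. By (A2) there is a third, so
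\[
h\subsetneq\ell\qquad\text{and}\qquad k\subsetneq\ell^c
\]
for some $\ell\in\Hs$. By Remark \ref{rem:roller}, $\ell\in\xi$ and $\ell^c\in\eta$, so both $\ell$ and $\ell^c$ belong to $\xi\triangle\eta$. One of them omits $x$, and by \eqref{eq:mono} its distance from $x$ is less than $n$. This contradicts the choice of $h$.
\end{proof}

\begin{prop}\label{prop:adm}
If a countable group $H$ acts admissibly on $X$ with finitely many orbits of halfspaces, then $E_H^{\R X}$ is hyperfinite.
\end{prop}

\begin{proof}
The set $\Hs$ is countable, so $\R X$ is compact and metrizable. Fix a vertex $o$, and for $a\in\A$ define $f_a\colon\R X\to2^\NN$ by $f_a(\xi)=D_a(o,\xi)$. This map is Borel, since each set $\{\xi\mid n\in f_a(\xi)\}$ is open. By \eqref{eq:inv} and Lemma \ref{lem:tail}, for every $g\in H$,
\begin{equation}\label{eq:hom}
f_a(\xi)=D_a(go,g\xi)\ \mathrel{E_t}\ D_a(o,g\xi)=f_a(g\xi).
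\end{equation}
By Theorem \ref{thm:DJK}, $E_t$ is the union of finite Borel equivalence relations $F_1\subset F_2\subset\cdots$. Define increasing Borel equivalence relations $R_n$ on $\R X$ by
\[
\xi\,R_n\,\eta\iff \eta\in H\xi\ \text{ and }\ f_a(\xi)\,F_n\,f_a(\eta)\text{ for all }a\in\A .
\]
By Lemma \ref{lem:inj}, the map $(f_a)_{a\in\A}$ injects each $R_n$-class into a product of finitely many $F_n$-classes, so $R_n$ is finite. By \eqref{eq:hom} and finiteness of $\A$, the union of the $R_n$ is $E_H^{\R X}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to translate (S1) and (S2) into statements about halfspaces. This gives Theorem \ref{thm:general}, which contains Theorem \ref{thm:main}.

\begin{lem}\label{lem:special}
Let $H$ act freely and cubically on $X$. If $Y=X/H$ satisfies (S1) and (S2) and has finitely many hyperplanes, then the action is admissible and has finitely many orbits of halfspaces.
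\end{lem}

\begin{proof}
The quotient map $q\colon X\to Y$ is a covering, so chains of squares can be both projected and lifted. Hence, for oriented edges $e,f$ of $X$, the images $q(e)$ and $q(f)$ are parallel if and only if $e$ is parallel to an $H$-translate of $f$. By Proposition \ref{prop:basic}(1), this happens if and only if $e$ and $f$ enter halfspaces in the same orbit. Each hyperplane of $Y$ carries at most two parallelism classes, so there are finitely many orbits of halfspaces.

Let $h,k$ lie in the same orbit. If they crossed, the square given by Proposition \ref{prop:basic}(4) would project to a square violating (S1). If $d(h,k)=2$, take a geodesic $(u,m,v)$ with $u\in h$ and $v\in k$. Then $m\notin h\cup k$, so $(m,u)$ enters $h$ and $(m,v)$ enters $k$. The images of these two oriented edges are parallel and start at $q(m)$. They are distinct because $q$ is a covering, and this violates (S2).
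\end{proof}

\begin{thm}\label{thm:general}
Let a countable group $G$ act cubically on a CAT(0) cube complex $X$. Assume that some finite index subgroup $H\le G$ acts freely on $X$, and that $X/H$ satisfies (S1) and (S2) and has finitely many hyperplanes. Then $E_G^{\R X}$ and $E_G^{\partial_\R X}$ are hyperfinite.
\end{thm}

\begin{proof}
By Lemma \ref{lem:special} and Proposition \ref{prop:adm}, $E_H^{\R X}$ is hyperfinite. Each $G$-orbit is a union of at most $[G:H]$ orbits of $H$, so $E_G^{\R X}$ is hyperfinite by Proposition \ref{prop:JKL}. Restricting the approximating finite relations to the invariant Borel set $\partial_\R X$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Special cube complexes satisfy (S1) and (S2), so Theorem \ref{thm:general} applies. For the last assertion, note that a compact cube complex has finitely many edges, and hence finitely many hyperplanes.
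\end{proof}

\begin{rem}
Since interosculation is allowed, Theorem \ref{thm:general} also covers weakly special quotients with finitely many hyperplanes, in which no hyperplane self-crosses or self-osculates. Shepherd \cite{She24} records as open whether every compact weakly special cube complex is virtually special, so we do not claim that this gives new compact examples.
\end{rem}

\begin{rem}
In \cite[Sections 4 and 5]{Oya25}, Theorem \ref{thm:main} is applied to contact graphs, extension graphs, Coxeter groups, and the cubulated hyperbolic groups of \cite{HSS20}. Those deductions use the theorem only through its statement, so the present proof serves for them as well.
\end{rem}

\end{document}
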